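\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}[1]{\pm K_{#1}^{\circ}}

\title{\bf A map colour theorem for signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1995, Zaslavsky determined the largest chromatic number of a signed
graph that can be drawn in the projective plane, or in the Klein bottle,
so that its negative circuits are exactly the one-sided ones. We solve
this signed Heawood problem for all the remaining nonorientable surfaces:
for the surface with $h\ge 3$ crosscaps the answer is
$\lfloor(3+\sqrt{12h-15})/2\rfloor$. The main step is to determine, for
every $n\ge 4$, the least surface that accommodates the complete signed
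graph of order $n$ with edges of both signs and with negative loops. For
zero-free colourings we obtain the answer up to an additive error of one,
and exactly for infinitely many surfaces.
\end{abstract}

\section{Introduction}

This paper is concerned with vertex colourings of signed graphs drawn in
surfaces. A \emph{signed graph} is a graph $G$ in which every edge $e$
carries a sign $\sigma(e)\in\{+1,-1\}$. Parallel edges and negative loops
are allowed, but positive loops are not. The sign of a walk is the product
of the signs of its edges. Following Zaslavsky~\cite{Zas82}, we call $G$
\emph{$k$-colourable} if there is a mapping
$\phi\colon V(G)\to\{0,\pm1,\ldots,\pm k\}$ such that
$\phi(u)\ne\sigma(e)\phi(v)$ for every edge $e=uv$. The least such $k$ is
the \emph{chromatic number} $\gamma(G)$. If the colour $0$ is forbidden, we
get the \emph{zero-free chromatic number} $\gamma^*(G)$.

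Signed graphs have their own notion of embedding~\cite{Zas92}. An
\emph{orientation embedding}, or simply an \emph{embedding}, of $G$ in a
closed surface is a drawing without crossings in which a circuit is
one-sided precisely when it is negative. Only nonorientable surfaces give
anything new, since in an orientable surface all circuits are positive. Let
$N_h$ be the sphere with $h$ crosscaps, and let $\gamma(N_h)$ be the largest
chromatic number of a signed graph that embeds in $N_h$. On the orientable
double cover of $N_h$, this number measures how many colours are needed
when antipodal vertices must receive opposite colours.

For unsigned graphs the corresponding problem goes back to
Heawood~\cite{Heawood}. It was solved by the Map Colour Theorem of Ringel
and Youngs \cite{RY,Ringel}: Heawood's upper bound is attained on every
surface of positive genus except the Klein bottle~\cite{Franklin}. The
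signed problem was taken up by Zaslavsky~\cite{Zas95}, who proved that
$$\gamma(N_1)=\gamma(N_2)=2.$$
As far as we know, the problem has remained open for general $h$. Our aim
is to settle it by proving that
$$\gamma(N_h)=\left\lfloor\frac{3+\sqrt{12h-15}}{2}\right\rfloor
\qquad\text{for every } h\ge3.$$
For $h=2$ the formula would give $3$, so the Klein bottle is exceptional in
the signed setting as well.

As in the classical case, the difficulty lies in the lower bound. The role
of $K_n$ is played by the signed graph $\KK{n}$ on $n$ vertices, which has a
positive and a negative edge between any two vertices and a negative loop
at every vertex. In a colouring of $\KK{n}$ the colours are nonzero and have
distinct absolute values, so $\gamma(\KK{n})=n$. Hence we need a nearly
triangular embedding of the doubled complete graph in which all loops and
all digons are one-sided. We begin with triangulations produced by the
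method of current graphs of Gustin, Ringel, and Youngs
\cite{Gustin,Ringel}, and then supply the second copies of the edges by
local operations, three new edges for each new crosscap.

The paper has four further sections. In Section~\ref{sec:basic} we prove
the upper bound and describe the local operations. The triangulations to
which they will be applied are constructed in Section~\ref{sec:cyclic}. The
main theorem is proved in Section~\ref{sec:main}. In
Section~\ref{sec:zerofree} we discuss zero-free colourings, for which our
result is incomplete, and propose a conjecture.

\section{Basic properties of embedded signed graphs}\label{sec:basic}

We use the standard combinatorial description of embeddings, for which we
refer to \cite{MT,Zas92}. A \emph{scheme} is a connected signed graph with a
\emph{rotation}, that is, a cyclic order of the edge-ends, at every vertex.
A scheme determines a cellular embedding of its signed graph, and all its
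facial walks are positive. \emph{Switching} at a vertex reverses its
rotation and the signs of its non-loop edges, and does not alter the
embedding. Two consecutive ends in a rotation form a \emph{corner}.

If a scheme has $\nu$ vertices, $\varepsilon$ edges, and $f$ faces, we call
$\delta=2\varepsilon-3f$ its \emph{defect}. By Euler's formula, its Euler
genus $g$ satisfies
\begin{equation}\label{eq:euler}
3g=\varepsilon-3\nu+6+\delta .
\end{equation}
If a signed graph embeds in $N_h$, then each of its connected subgraphs has
a scheme of Euler genus at most $h$. It also embeds in $N_{h+1}$, because a
crosscap can be added inside a face.

Our upper bound follows Heawood's counting argument, combined with greedy
colouring of signed graphs as in~\cite{MRS}.

\begin{proposition}\label{prop:upper}
If a signed graph $G$ embeds in $N_h$ and $\gamma(G)\ge n\ge4$, then
$3h\ge n^2-3n+6$.
\end{proposition}

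\begin{proof}
We may assume that $G$ is minimal subject to not being $(n-1)$-colourable.
Then $G$ is connected and has no two parallel edges of the same sign and no
two loops at one vertex. A non-loop edge forbids one colour at each of its
ends, and a loop forbids the colour $0$. As there are $2n-1$ colours,
minimality implies that every vertex is incident with at least $2n-1$
edges, a loop being counted once. Thus, if $G$ has $\nu$ vertices,
$\varepsilon$ edges, and $\ell$ loops, then $\nu\ge n$ and
\begin{equation}\label{eq:count}
2(\varepsilon-3\nu)\ge(2n-7)\nu+\ell .
\end{equation}
Since facial walks are positive, no face has length less than $3$. Hence
$\delta\ge0$, and by (\ref{eq:euler}) it is enough to show that
$\varepsilon-3\nu\ge n^2-3n$.

If $\nu=n$, then $G=\KK{n}$ and equality holds. If $\nu\ge n+1$, then
(\ref{eq:count}) gives $\varepsilon-3\nu\ge n^2-3n+(n-7)/2$, which suffices
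for $n\ge6$. Suppose that $n\in\{4,5\}$ and $\varepsilon-3\nu<n^2-3n$. By
(\ref{eq:count}) there are three possibilities:
\begin{itemize}
\item[(a)] $n=5$, $\nu=6$, $\ell=0$, and $\varepsilon=27$;
\item[(b)] $n=4$, $\nu=5$, $\ell\le1$, and $\varepsilon\le18$;
\item[(c)] $n=4$, $\nu=6$, $\ell=0$, and $G$ is $7$-regular.
\end{itemize}
Call two vertices \emph{compatible} if at most one edge joins them. Such
vertices can be coloured with the same nonzero absolute value. In (a) and
(b) there are two compatible vertices. We give them the absolute value $1$,
colour another vertex that has no loop with $0$, and colour the remaining
vertices with $2,\ldots,n-1$. In (c) every vertex is compatible with at
least two others, so there are two disjoint couples of compatible vertices.
We use the absolute values $1$ and $2$ for them, and the colours $0$ and $3$
for the other two vertices. In each case $G$ is $(n-1)$-colourable, a
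contradiction.
\end{proof}

For the constructions we need four elementary modifications of a scheme.
\begin{itemize}
\item An edge can be \emph{inserted} between two corners of a face. It
 receives the sign of the part of the facial walk between these corners.
 The face splits into two, and $\delta$ drops by $1$.
\item A positive non-loop edge can be \emph{contracted}. The other signs are
 unchanged, and $\delta$ drops by $2$.
\item A negative loop can be added with both ends in one corner. This
 increases $\delta$ by $2$.
\item Let $v$ be a vertex without a loop, and let two corners at $v$ lie in
 different faces. To \emph{twist} a segment of the rotation bounded by
 these corners means to reverse the segment and to change the signs of its
 edges. The two faces merge, all other faces are preserved, and $\delta$
 increases by $3$.
\end{itemize}

A non-loop edge is \emph{single} if no other edge is parallel to it. Two
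parallel edges form a \emph{pair}, and the pair is \emph{good} if their signs
differ. Two edges $e$ and $f$ \emph{separate} a pair at a vertex $v$ if they
alternate with the two edges of the pair in the rotation at $v$.

Let $e=va$ and $f=vb$ be single edges at a vertex $v$ without a loop, and
let the rotation at $v$ be $(e,S,f,S')$. Insert copies $e'$ and $f'$ so that
two faces of length $2$ arise and the rotation becomes $(e,e',S,f',f,S')$.
Then twist the segment $(e',S,f')$. The rotation is now
$$(e,\ f',\ S^{-1},\ e',\ f,\ S'),$$
and the two short faces have merged into a face $v,a,v,b$. Into this face we
insert one of its diagonals. If it is the loop at $v$, we speak of a
\emph{loop step} at $v$. If it is an edge $ab$, we speak of a
\emph{triangle step} at $v$; this step will be used only when $a$ and $b$
are joined by a single edge.

\begin{lemma}\label{lem:step}
A loop step or a triangle step preserves the defect and all the old faces,
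and has the following properties.
\begin{itemize}
\item[\rm(i)] The pairs $va$ and $vb$ are good, and the loop is negative.
\item[\rm(ii)] In a triangle step, the pair $ab$ is good if and only if the
 triangle $vab$ was positive.
\item[\rm(iii)] An older pair changes from good to not good, or conversely,
 if and only if $e$ and $f$ separate it at $v$.
\item[\rm(iv)] At $a$, the edges $e$ and $e'$ are consecutive, except that
 in a triangle step the new edge $ab$ lies between them. The same holds
 at $b$.
\end{itemize}
\end{lemma}

\begin{proof}
The step consists of three insertions and one twist, so the defect is
unchanged. The twist changes the signs of $e'$, $f'$, and the edges of $S$,
and of no other edge. This gives (iii) and shows that the pairs $va$ and
$vb$ are good. The loop has the sign of the walk $e,e'$, which is negative.
The new edge $ab$ has the sign of the walk $e,f'$, which is
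$-\sigma(e)\sigma(f)$. Statement (iv) is clear from the construction.
\end{proof}

The next lemma reduces our task to a distribution of edges among vertices.

\begin{lemma}\label{lem:complete}
Consider a loopless scheme of defect $\delta$ on $n$ vertices in which any
two vertices are joined by a single edge or by a pair. Let some
edge-disjoint triangular faces, all of whose edges are single, be declared
black. Let every other single edge be assigned to one of its ends so that
$s$ vertices receive no edge and all the others receive two. Suppose that
for each pair the number of vertices at which it is separated by the two
assigned edges is even if the pair is good, and odd otherwise. Then $\KK{n}$
has a scheme of defect $\delta+2s$.
\end{lemma}

\begin{proof}
First perform a triangle step at one corner of every black face, with $S$
empty. Such a step separates no pair and does not change the cyclic order of
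the old ends. A facial triangle is positive, so the three new pairs are
good. At each vertex of the face, their four ends are consecutive.

Next perform a loop step with the two assigned edges at every vertex that
has them, and add a negative loop in a corner at each of the other $s$
vertices. Steps are made at single edges, so they never separate a pair
coming from a black face. By Lemma~\ref{lem:step}(iv), they never separate a
pair coming from an earlier loop step either. The original pairs end up good
by Lemma~\ref{lem:step}(iii) and our hypothesis.
\end{proof}

Another source of good pairs is the identification of two vertices.

\begin{lemma}\label{lem:merge}
Let $x$ and $x'$ be nonadjacent vertices of a loopless scheme with
triangular faces. Let $u$ be a vertex with rotation $(ux,S,ux',S')$, where
$S$ is nonempty, $ux$ is positive, and $ux'$ is negative. Then $x$ and $x'$
can be identified so that all faces remain triangular, the segment $S$ is
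twisted, and all other signs and all rotations at other vertices are
unchanged.
\end{lemma}

\begin{proof}
The corners bounding $S$ lie in distinct faces $u,x,b$ and $u,x',b'$.
Twisting $S$ merges them into the face $u,x,b,u,x',b'$. Insert the edge
$xx'$ into this face. It receives the sign of the path $x,b,u,x'$. The
triangle $uxb$ was positive and the sign of $bu$ has been changed, so this
sign is $-\sigma(ux)\sigma(ux')=+1$. Now contract the new edge. The two
quadrilaterals containing it become triangles.
\end{proof}

\section{Cyclic triangulations}\label{sec:cyclic}

The construction in this section is the usual one from current graphs of
index one~\cite{Ringel}, and our zigzag ladders are of the kind used there.
We describe everything in terms of triangles, so that no figures are needed.

Let $m$ be odd. Suppose that we have some \emph{base triangles}
$\{0,a,b\}\subseteq\Z_m$ and some \emph{vortex differences}, and that each of
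the differences $1,\ldots,(m-1)/2$ occurs exactly twice, up to sign, among the
sides of the base triangles and the vortex differences. As faces we take all
translates of the base triangles. For each vortex difference $d$ and each
coset of $\langle d\rangle$ we also take a new vertex $x$, called a
\emph{vortex}, and the faces $\{x,i,i+d\}$ for $i$ in this coset. Edges at
vortices are called \emph{spokes}. If $d$ generates $\Z_m$, it gives one
vortex, adjacent to all of $\Z_m$.

Every edge lies in two faces. To the link of the vertex $0$, a base triangle
$\{0,a,b\}$ contributes the edges
\begin{equation}\label{eq:corners}
(a,\ b),\qquad(-a,\ b-a),\qquad(-b,\ a-b),
\end{equation}
and a vortex difference $d$ contributes the path $(d,x,-d)$. If this link is
a single circuit, called the \emph{log}, then the faces triangulate a closed
surface. We call the result a \emph{cyclic triangulation} over $\Z_m$. We
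turn it into a scheme by using the translates of the log as the rotations at
the vertices of $\Z_m$. The edge $\{i,i+t\}$ thus has \emph{position} $t$ at
the vertex $i$. By symmetry, all edges of difference $d$ have the same sign
$\sigma_d$.

\begin{lemma}\label{lem:signs}
In a cyclic triangulation, all spokes at one vortex have the same sign. If
$a\in\Z_m$ is next to $d$ in the log, then $a-d$ is next to $-d$. Moreover,
$\sigma_d=+1$ if $a$ precedes $d$ and $a-d$ follows $-d$, while
$\sigma_d=-1$ if $a$ follows $d$ and $a-d$ follows $-d$.
\end{lemma}

\begin{proof}
Faces are positive, so at a vortex of difference $d$ the signs of two
consecutive spokes have product $\sigma_d$. The vortex has odd degree, and
therefore $\sigma_d=+1$. For the remaining statements, note that an edge is
positive exactly when the rotations at its ends induce the same orientation
of an incident face, and apply this to the face $\{0,a,d\}$.
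\end{proof}

Some base triangles, with all their translates, will be coloured black. No
difference will occur twice among their sides, so black faces will be
edge-disjoint. A difference is \emph{uncovered} if it occurs in no black
triangle.

Most of the base triangles come from a \emph{ladder}. Take $K+1$ consecutive
positive integers congruent to $1$ modulo $3$. List them as $t_0,\ldots,t_K$
by starting at one extreme and taking terms from the two ends alternately,
so that $|t_j-t_{j-1}|=3(K+1-j)$. Put $b_j=t_j+1$, $p=t_K$, and $q=b_K$. For
$1\le j\le K$ the ladder has the $j$th \emph{upper} triangle
$\{0,t_{j-1},t_j\}$ and the $j$th \emph{lower} triangle
$\{0,-b_{j-1},-b_j\}$. With $r=t_j-t_{j-1}$, these two triangles contribute
by (\ref{eq:corners}) the paths
$$(t_{j-1},\,t_j),\quad(-b_{j-1},\,-b_j),\quad(-t_{j-1},\,r,\,b_j),
\quad(b_{j-1},\,-r,\,-t_j).$$
Hence the ladder contributes four disjoint paths, which together contain all
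the elements $\pm t_j$, $\pm b_j$, and $\pm3,\ldots,\pm3K$. If we write
$a\cdots b$ for the one with ends $a$ and $b$, in either direction, they are
\begin{align*}
&t_0\cdots p,\quad -b_0\cdots{-q},\quad -t_0\cdots{-p},\quad b_0\cdots q
&&\text{if $K$ is even,}\\
&t_0\cdots p,\quad -b_0\cdots{-q},\quad -t_0\cdots q,\quad b_0\cdots{-p}
&&\text{if $K$ is odd.}
\end{align*}
When $K=0$, each path is a single vertex.

We colour the ladder in one of two ways. In the \emph{first colouring}, the
upper triangles of odd index and the lower triangles of even index are
black. They cover all differences of the ladder except $b_0$ and one more,
which is $p$ for even $K$ and $q$ for odd $K$. In the \emph{second
colouring}, the other triangles are black. The exceptions are then $t_0$ and
one more, which is $q$ for even $K$ and $p$ for odd $K$.

Observe that if $t_0=1$ and $K=k$, then $p=(3k+2)/2$ for even $k$ and
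$p=(3k+5)/2$ for odd $k$. Each log below is obtained by joining the paths of
a ladder with the edges (\ref{eq:corners}) of the additional triangles and
with the vortices. We freely read a log in either direction.

\begin{lemma}\label{lem:five}
Let $m=6k+5$.
\begin{itemize}
\item[\rm(i)] For $k\ge0$ there is a cyclic triangulation over $\Z_m$ with
 one vortex $y$, of difference $2$, in which the uncovered differences are
 $2$ and one other difference $w$.
\item[\rm(ii)] For $k\ge1$ there is a cyclic triangulation over $\Z_m$ with
 four vortex differences, whose vortices appear in the log in the order
 $x,y,z,x'$. The differences of $x$, $y$, and $z$ each generate $\Z_m$, and
 those of $y$ and $z$ are the only uncovered differences.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take the ladder with $t_0=1$ and $K=k$ in the first colouring. Add the
triangle $\{0,p,q\}$ and the vortex difference $2$. The log is
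\begin{align*}
&(1\cdots p,\ q\cdots2,\ y,\ -2\cdots{-q},\ -1\cdots{-p})
&&\text{if $k$ is even,}\\
&(1\cdots p,\ q\cdots{-1},\ -q\cdots{-2},\ y,\ 2\cdots{-p})
&&\text{if $k$ is odd.}
\end{align*}

(ii) If $k$ is odd, take the same coloured ladder and give $x,y,z,x'$ the
differences $1,q,2,p$, respectively. The log is
$$(1\cdots p,\ x',\ -p\cdots2,\ z,\ -2\cdots{-q},\ y,\ q\cdots{-1},\ x).$$
The uncovered differences are $2$ and $q$. Since $4q=m+9$ and $3\nmid m$,
both generate $\Z_m$.

If $k$ is even, put $c=3k$. Take the ladder on $4,7,\ldots,c-2$ with
$t_0=c-2$ and $K=k-2$ in the second colouring. Here $p=c/2+1$ and $q=c/2+2$.
Add the black triangles $\{0,c-3,c-2\}$ and $\{0,2,c+2\}$ and two further
triangles $\{0,c-1,c\}$ and $\{0,2,-(c+1)\}$. Give $x,y,z,x'$ the differences
$p,c+1,q,c-3$, respectively. As $c+3\equiv-(c+2)$ modulo $m$, the log is
\begin{multline*}
\bigl((c-2)\cdots p,\ x,\ -p\cdots{-(c-2)},\ -1,\ -c,\ -(c+2),\ c+1,\ y,\
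-(c+1),\\
2,\ c+2,\ -2,\ c,\ (c-1)\cdots q,\ z,\ -q\cdots{-(c-1)},\ 1,\ -(c-3),\ x',\
c-3\bigr).
\end{multline*}
The uncovered differences are $c+1$ and $q$. The differences of $x$, $y$,
and $z$ are generators because $4p=m-1$, $2(c+1)=m-3$, and $4q=m+3$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $m=6k+9$. For each of the following two conditions there is a cyclic
triangulation over $\Z_m$ that satisfies it, has exactly two vortices $x$ and
$y$, both adjacent to all of $\Z_m$, and has only one uncovered difference
$w$, with $3\nmid w$.
\begin{itemize}
\item[\rm(i)] {\rm(For $k\ge1$.)} The triangle $\{0,2,3k+2\}$ is black, and
 the log contains a segment $(y,S,x)$ in which $S$ is nonempty and avoids
 $2$, $3k+2$, $-3k$, and $\pm w$.
\item[\rm(ii)] {\rm(For $k\ge0$.)} Either $\sigma_w=+1$ and the log contains
 $x,w,y,-w$ in this cyclic order, or $\sigma_w=-1$ and it contains
 $x,w,-w,y$ in this cyclic order.
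\end{itemize}
\end{lemma}

\begin{proof}
Put $c=3k$ and take the ladder with $t_0=1$ and $K=k$ in the second
colouring. Note that $p+q=c+3$ for even $k$, while $p+q\equiv-(c+3)$ for odd
$k$. Add the black triangle $\{0,-1,-(c+4)\}$. Add also the triangle
$\{0,p,p+q\}$ if $k$ is even, and the triangle $\{0,q,p+q\}$ if $k$ is odd.
Give $x$ and $y$ the differences $2$ and $c+4=(m-1)/2$, both of which
generate $\Z_m$. The only uncovered difference is $w=q$ for even $k$ and
$w=p$ for odd $k$.

For even $k$ the log is
$$\bigl(1\cdots p,\ c+3,\ c+4,\ y,\ -(c+4),\ -1\cdots{-p},\ q\cdots2,\ x,\
-2\cdots{-q},\ -(c+3)\bigr).$$
Here $-p$ precedes $q$ and $-p-q$ follows $-q$. Thus $\sigma_q=+1$ by
Lemma~\ref{lem:signs}, and (ii) holds.

Now let $k\ge1$ have either parity. Replace the first lower triangle by the
black triangle $\{0,2,c+2\}$, which has the same differences. The first two
triangles now contribute $(1,t_1)$, $(2,b_1)$, $(-1,c,-2)$, and
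$(-t_1,-c,-b_1)$. So the four paths of the ladder become $1\cdots p$,
$(-1,c,-2)$, and either $2\cdots{-p}$ and $q\cdots{-q}$ (for even $k$), or
$2\cdots q$ and $-p\cdots{-q}$ (for odd $k$). With $S=(-(c+4),-1,c,-2)$, the
log is
\begin{align*}
&\bigl(1\cdots p,\ c+3,\ c+4,\ y,\ S,\ x,\ 2\cdots{-p},\ q\cdots{-q},\
-(c+3)\bigr)&&\text{if $k$ is even,}\\
&\bigl(1\cdots p,\ -q\cdots{-p},\ c+3,\ c+4,\ y,\ S,\ x,\ 2\cdots q,\
-(c+3)\bigr)&&\text{if $k$ is odd.}
\end{align*}
All differences in $S$ are covered, so both logs satisfy (i). In the second
log $-q$ follows $p$ and $-q-p\equiv c+3$ follows $-p$. Hence $\sigma_p=-1$,
and (ii) holds for odd $k$ as well.
\end{proof}

\section{The map colour theorem}\label{sec:main}

We can now state our main result.

\begin{theorem}\label{thm:main}
For every $h\ge3$ we have
$$\gamma(N_h)=\left\lfloor\frac{3+\sqrt{12h-15}}{2}\right\rfloor .$$
\end{theorem}

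We derive it from the following theorem. Every signed graph on $n$ vertices
is a subgraph of $\KK{n}$, apart from repeated edges of the same sign, so this
theorem also identifies the least surface in which all of them embed.

\begin{theorem}\label{thm:embed}
Let $n\ge4$. The signed graph $\KK{n}$ embeds in $N_h$ if and only if
$3h\ge n^2-3n+6$.
\end{theorem}

The proof needs two more tools. The first is a known result. It is due to
Ringel~\cite{Ringel} for $n\equiv3\pmod6$ and to Grannell and
Korzhik~\cite{GK} for $n\equiv1\pmod6$ with $n\ge13$. For $n=7$ it is the
familiar triangulation of the torus with faces $\{i,i+1,i+3\}$ and
$\{i,i+2,i+3\}$, $i\in\Z_7$.

\begin{theorem}\label{thm:bi}
If $n\ge7$ and $n\equiv1,3\pmod6$, then $K_n$ triangulates a closed surface
in such a way that the faces can be properly coloured black and white.
\end{theorem}

The second tool distributes the edges of a wheel. Let $m=3t+2$, and let $y$
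be a vortex with link $v_1v_2\ldots v_m$, where $v_0=v_m$. In the
\emph{standard assignment} at $y$ we do the following for $1\le i\le t$. We
colour the face $yv_{3i+1}v_{3i+2}$ black, and assign $v_{3i-1}v_{3i}$ to
$v_{3i-1}$, the spoke $yv_{3i}$ to $v_{3i}$, and $v_{3i}v_{3i+1}$ to
$v_{3i+1}$. We also assign $v_0v_1$ to $v_0$ and $v_1v_2$ to $v_1$. Each
vertex of the link then has exactly one edge. The only edges of the wheel
that are neither assigned nor in a black face are $yv_1$ and $yv_2$.

\vspace{3mm}
\noindent\textbf{Proof of Theorem~\ref{thm:embed}.} The condition is
necessary by Proposition~\ref{prop:upper}. The graph $\KK{n}$ has $n^2$
edges, so by (\ref{eq:euler}) a scheme of defect at most $2$ has Euler genus
at most $\lceil(n^2-3n+6)/3\rceil$. Its surface is nonorientable because the
loops are negative. It is therefore enough to satisfy the hypotheses of
Lemma~\ref{lem:complete} with $\delta+2s\le2$. We distinguish six cases.

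\medskip
Case 1. \textit{$n\equiv1,3\pmod6$ and $n\ge7$.} Take the triangulation from
Theorem~\ref{thm:bi}. Every edge lies in exactly one black face. Partition
the vertices into triples, leaving one vertex out if $n\equiv1\pmod6$. We may
assume that no triple is a black face. Indeed, if $\{a,b,c\}$ is a black
face and $\{d,e,f\}$ is another triple, then we may name the vertices so
that $\{a,e,f\}$ is not a black face, and exchange $a$ with $d$. This reduces
the number of black triples.

For each triple $\{a,b,a'\}$ consider the black faces $abc$ and $a'bc'$. All
the faces chosen in this way are distinct. We remove the black colour from
them, and assign $ab$ and $ac$ to $a$, $a'b$ and $a'c'$ to $a'$, and $bc$ and
$bc'$ to $b$. There are no pairs, $\delta=0$, and $s\le1$.

\medskip
Case 2. \textit{$n\equiv0\pmod6$.} Apply Lemma~\ref{lem:five}(i) with
$m=n-1$. Assign $\{i,i+w\}$ to $i$ for each $i\in\Z_m$. Use the standard
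assignment at $y$, and assign $yv_1$ and $yv_2$ to $y$. There are no pairs,
and $\delta=s=0$.

\medskip
Case 3. \textit{$n\equiv4\pmod6$ and $n\ge16$.} Apply
Lemma~\ref{lem:three}(i) with $m=n-1$. By Lemma~\ref{lem:signs} we can switch
at the vortices so that all spokes at $x$ are positive and all spokes at $y$
are negative. Identify $x$ and $y$ into a vertex $X$ by
Lemma~\ref{lem:merge}, twisting the segment $S$ at the vertex $0$. Now $X$ is
joined to each $i\in\Z_m$ by a good pair, whose ends at $i$ enclose exactly
the positions in $S$.

Since $3\mid m$, residues modulo $3$ are defined on $\Z_m$. For every
$i\equiv0\pmod3$ remove the black colour from the face $\{i,i+2,i+3k+2\}$.
Assign its two edges at $i$ to $i$, and its third edge to $i+3k+2$. Assign an
edge of difference $w$ to its end of residue $1$ if it has one, and to its end
of residue $2$ otherwise. Every vertex of $\Z_m$ receives two edges. Their
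positions are among $2$, $3k+2$, $-3k$, and $\pm w$, and hence lie outside
$S$. Thus no pair is separated. The vertex $X$ receives no edge, so $\delta=0$
and $s=1$.

\medskip
Case 4. \textit{$n\equiv5\pmod6$ and $n\ge11$.} Apply
Lemma~\ref{lem:three}(ii) with $m=n-2$. Twist a segment at the vertex $2w$ so
as to merge a face containing $x$ with a face containing $y$, and insert the
edge $xy$. Now $\delta=2$, and $xy$ is next to the spoke $\{x,2w\}$ in the
rotation at $x$.

Let $I$ be the set of nonzero elements of $\Z_m$ divisible by $3$. The
triangles $\{x,i,i+w\}$ with $i\in I$ avoid the vertex $2w$ and meet only in
$x$. By Lemma~\ref{lem:signs}, each of them has sign $\sigma_w$. For every
$i\in I$ perform the triangle step at $i$ with the edges $\{i,x\}$ and
$\{i,i+w\}$. The pairs formed by these two edges are good, and the pair
$\{x,i+w\}$ is good if and only if $\sigma_w=+1$. Assign the remaining single
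edges outside the black faces as follows.
\begin{center}
\begin{tabular}{l|l@{\qquad}l|l}
vertex & edges go to & vertex & edges go to\\ \hline
$i$ \ $(i\in I)$ & $y,\ i-w$ & $0$ & $x,\ -w$\\
$i+w$ \ $(i\in I)$ & $y,\ i+2w$ & $w$ & $x,\ 0$\\
$i+2w$ \ $(i\in I)$ & $y,\ x$ & $2w$ & $y,\ w$\\
$x$ & $y,\ 2w$ & $y$ & $0,\ w$
\end{tabular}
\end{center}

Pairs occur only at $x$ and at the vertices $i$ and $i+w$ with $i\in I$. The
two edges assigned to $x$ are consecutive, so they separate nothing. At $i$,
the triangle step used the positions $x$ and $w$. In both orders of
Lemma~\ref{lem:three}(ii), the positions $y$ and $-w$ lie in the same segment
between these two. Hence no pair is separated at $i$.

At $i+w$, the pair $\{i,i+w\}$ is not separated, by Lemma~\ref{lem:step}(iv).
The pair $\{x,i+w\}$ has its ends in positions $x$ and $-w$, and the assigned
edges have positions $y$ and $w$. By Lemma~\ref{lem:three}(ii), this pair is
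separated exactly when $\sigma_w=-1$, that is, exactly when it is not good.
So Lemma~\ref{lem:complete} applies with $\delta=2$ and $s=0$.

\medskip
Case 5. \textit{$n\equiv2\pmod6$ and $n\ge14$.} Apply
Lemma~\ref{lem:five}(ii) with $m=n-3$. The difference of $x'$ may give several
vortices. Switch so that all spokes at $x$ are positive and all spokes at
these vortices are negative. Identify them with $x$, one at a time, by
Lemma~\ref{lem:merge}. Each time we choose a neighbour $u\ne0$ and twist the
segment between $x$ and $x'$ that avoids $y$ and $z$. We obtain a vertex $X$
joined to each $i\in\Z_m$ by a good pair. In the rotation at $i$, the spokes
to $y$ and $z$ and the edges next to them all lie in the same segment between
the ends of this pair.

It remains to make $X$, $y$, and $z$ adjacent. Label the links of $y$ and $z$
as $v_1v_2\ldots v_m$ and $u_1u_2\ldots u_m$, with $v_2=u_2=0$, so that the
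rotation at $0$ reads
$$(X,\ a,\ldots,v_1,\ y,\ v_3,\ldots,u_1,\ z,\ u_3,\ldots,X,\ldots).$$
Twist the segment $(a,\ldots,v_1)$ and then the segment $(y,v_3,\ldots,u_1)$.
The rotation becomes
$$(X,\ v_1,\ldots,a,\ u_1,\ldots,v_3,\ y,\ z,\ u_3,\ldots,X,\ldots),$$
and three triangles merge into the face $0,X,a,0,u_1,z,0,y,v_1$. No edge at
$X$ has changed its sign. Insert the edges $Xz$, $zy$, and $yX$, which then
bound a face. Insert also an edge from $z$ to the corner at $0$ between $a$
and $u_1$. This edge has the sign of the path $z,u_1,0$. The sign of $u_10$
has been changed and that of the old spoke $z0$ has not, so the new pair $z0$
is good. After two twists and four insertions we have $\delta=2$.

Use the standard assignments at $y$ and at $z$, with the following additions
and changes. The vertex $X$ receives $Xy$ and $Xz$, the vertex $y$ receives
$yz$ and $yv_1$, and the vertex $z$ receives $zu_1$ and $zu_3$. The vertex
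$u_3$ receives $0u_3$ in place of its spoke to $z$, and the vertex $0$
receives $0y$ in place of $0u_3$. Every vertex now has two edges.

The edges assigned to $X$ are consecutive, and so are the edges $0y$ and
$0v_3$ assigned to $0$. At $z$, the ends of the pair $z0$ enclose only $zX$
and $zy$, so $zu_1$ and $zu_3$ do not separate it. There is no pair at $y$.
Every $i\in\Z_m\setminus\{0\}$ has one edge of the wheel at $y$ and one edge
of the wheel at $z$, and we have seen that these do not separate the pair
$Xi$. Hence Lemma~\ref{lem:complete} applies with $\delta=2$ and $s=0$.

\medskip
Case 6. \textit{$n\in\{4,5,8,10\}$.} We use embeddings of $K_n$, so there are
no pairs.

For $n=4$ take the plane $K_4$ with vertices $\Z_3\cup\{y\}$, and assign
$\{i,y\}$ and $\{i,i+1\}$ to $i$. Here $\delta=0$ and $s=1$. For $n=5$ take
$K_5$ in the projective plane, with vertices $\Z_5$, and assign $\{i,i+1\}$
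and $\{i,i+2\}$ to $i$. Here $\delta=2$ and $s=0$.

For $n=8$ start with the toroidal $K_7$. Its three black faces $0a_jb_j$,
$j=1,2,3$, contain all seven vertices. Merge them by two twists at $0$, and
place into the resulting face a new vertex $y$ joined once to each old
vertex. This gives $K_8$ with $\delta=2$, and four black faces remain. Assign
$a_j0$ and $a_jy$ to $a_j$, and $a_jb_j$ to $b_j$. Assign further $b_1y$ to
$b_1$, $b_20$ to $b_2$, and $b_30$ to $b_3$. The vertex $0$ receives $0b_1$
and $0y$, and $y$ receives $yb_2$ and $yb_3$. Thus $s=0$.

For $n=10$ take, on $\Z_9\cup\{y\}$, the distinct translates of the triangles
$\{0,1,4\}$, $\{0,2,4\}$, $\{0,3,6\}$, and $\{y,0,1\}$. The link of $0$ is the
circuit $(1,4,2,-2,-4,-3,3,-1,y)$, so these faces form a triangulation. Colour
the translates of $\{0,1,4\}$ black, and assign $\{i,y\}$ and $\{i,i+2\}$ to
$i$. Here $\delta=0$ and $s=1$.

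The six cases cover all $n\ge4$, and the proof is complete. {\hfill$\Box$}

\vspace{3mm}
\noindent\textbf{Proof of Theorem~\ref{thm:main}.} The number
$n=\lfloor(3+\sqrt{12h-15})/2\rfloor$ is the largest integer with
$n^2-3n+6\le3h$, and $n\ge3$. Proposition~\ref{prop:upper}, applied to $n+1$,
shows that $\gamma(N_h)\le n$. If $h\ge4$, then $n\ge4$, and $\KK{n}$ embeds
in $N_h$ by Theorem~\ref{thm:embed}. If $h=3$, then $n=3$. The all-positive
$K_7$ embeds in the torus, and hence in the torus with an added crosscap,
which is $N_3$. It is not $2$-colourable because it needs seven distinct
colours. In both cases $\gamma(N_h)\ge n$. {\hfill$\Box$}

\section{Zero-free colourings}\label{sec:zerofree}

We end with the zero-free version of the problem. Let $\gamma^*(N_h)$ be the
largest zero-free chromatic number of a signed graph that embeds in $N_h$.
Zaslavsky~\cite{Zas95} showed that $\gamma^*(N_1)=\gamma^*(N_2)=3$. For other
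surfaces our method determines this number in many cases, but not in all.

\begin{theorem}\label{thm:zerofree}
Let $h\ge3$ and $n^*=\lfloor2+\sqrt{3h-2}\rfloor$. Then
$$\gamma(N_h)\le\gamma^*(N_h)\le\min\{n^*,\ \gamma(N_h)+1\}.$$
Furthermore, $\gamma^*(N_h)=n^*$ whenever $n^*\equiv1,3\pmod6$.
\end{theorem}

\begin{proof}
Every signed graph satisfies $\gamma\le\gamma^*\le\gamma+1$, except possibly
when vertices coloured $0$ are joined by edges, and this does not happen in a
proper colouring: the colour $0$ can be replaced with a new positive colour.
Next, let $G$ be a minimal signed graph in $N_h$ with $\gamma^*(G)\ge r\ge4$.
As in Proposition~\ref{prop:upper}, $G$ has no loops, has minimum degree at
least $2r-2$, and has at least $r$ vertices. By (\ref{eq:euler}) we get
$3h-6\ge r(r-4)$, and so $r\le n^*$.

Finally, let $n^*\equiv1,3\pmod6$. Then $n^*\ge7$. Perform a triangle step in
every black face of the triangulation of $K_{n^*}$ given by
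Theorem~\ref{thm:bi}. The result is a scheme of defect $0$ in which any two
vertices are joined by a good pair. Its zero-free chromatic number is $n^*$,
and its Euler genus is $(n^{*2}-4n^*+6)/3\le h$.
\end{proof}

M\'a\v cajov\'a, Raspaud, and \v Skoviera~\cite{MRS} combined the two
invariants into the number $\chi=\gamma+\gamma^*$, which agrees with the usual
chromatic number on all-positive graphs. By Theorems~\ref{thm:main}
and~\ref{thm:zerofree}, the maximum of $\chi$ on $N_h$ is $2\gamma(N_h)$ or
$2\gamma(N_h)+1$, and we know which one whenever $n^*=\gamma(N_h)$ or
$n^*\equiv1,3\pmod6$. To decide the remaining cases one would need embeddings
of $\KK{n}$ with its loops deleted, where loop steps are no longer available.
We expect that such embeddings exist.

\begin{conjecture}
For all sufficiently large $h$ we have
$\gamma^*(N_h)=\lfloor2+\sqrt{3h-2}\rfloor$.
\end{conjecture}

\end{document}
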